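\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\def\smallsection#1{\smallskip\noindent\textbf{#1}.}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\Pg}{\mathcal P_\gamma}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\arsinh}{arsinh}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\numberwithin{equation}{section}

\title[Zeta functions via finite determinants]
{The Ruelle zeta function of an Anosov flow\\ via finite determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof that the Ruelle zeta function of a $C^\infty$
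Anosov flow is meromorphic in the complex plane, a result of
Giulietti--Liverani--Pollicott which Dyatlov--Zworski reproved microlocally.
The proof bounds determinants of finite Fourier matrices by Hadamard's
inequality and passes to the limit by Montel's theorem.
\end{abstract}

\maketitle
\addtocounter{section}{1}

In this note we derive the following theorem from Fourier series,
integration by parts and one inequality for finite matrices.

\medskip
\noindent{\bf Theorem.} {\em Let $\varphi_t$ be a $C^\infty$ Anosov flow on a
compact manifold $X$. The product
\[
\zeta_{\rm R}(\lambda)=\prod_{\gamma^\sharp}
\big(1-e^{i\lambda T^\sharp_\gamma}\big),
\]
taken over the primitive closed orbits $\gamma^\sharp$, of periods
$T_\gamma^\sharp$, converges when $\Im\lambda$ is large and extends to a
meromorphic function on $\CC$.}
\medskip

The question goes back to Smale \cite{Sm}, and analytic flows were treated by
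Ruelle \cite{Ru}, Rugh \cite{Rugh} and Fried \cite{Fr}. For smooth flows with
orientable stable and unstable bundles the theorem is due to
Giulietti--Liverani--Pollicott \cite{GLP}. Dyatlov--Zworski \cite{DZ} found a
shorter proof, which Dyatlov--Guillarmou \cite{DG} extended to Axiom~A flows.
Borns-Weil--Shen \cite{BS} removed the orientability assumption by twisting
with an orientation bundle; see also \cite[\S2]{BT} and
\cite[Appendix B]{GLP}. We use the same twist, so the statement above
contains the main theorem of \cite{DZ}.

To describe the argument, consider the simplest of the determinants into
which $\zeta_{\rm R}$ factors:
\[
d(\lambda)=\exp\Big(-\sum_\gamma \frac{w_\gamma}{T_\gamma}
e^{i\lambda T_\gamma}\Big),\qquad
w_\gamma=\frac{T_\gamma^\sharp}{|\det(I-\Pg)|}.
\]
Here $\gamma$ runs over all closed orbits, $T_\gamma$ is the period and $\Pg$
is the linearized Poincar\'e map. Take a smooth probability density
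$\chi_\eps$ supported in $(\eps,2\eps)$, and use Fourier series in charts to
write the averaged propagator
\[
\int\chi_\eps(t)e^{i\lambda t}\varphi_t^*\,dt
\]
as an infinite matrix $M(\lambda)$. Hyperbolicity lets us order the
frequencies so that $M(\lambda)$ is strictly triangular up to rapidly
decaying entries. It follows that the determinants of the finite sections of
$I-M(\lambda)$ are bounded independently of their size, for $\lambda$ in any
compact subset of $\CC$. In the limit we obtain an entire function, equal
for large $\Im\lambda$ to
\begin{equation}\label{e:intro}
\exp\Big(-\sum_\gamma w_\gamma e^{i\lambda T_\gamma}
\sum_{m\geq1}\frac{\chi_\eps^{*m}(T_\gamma)}m\Big).
\end{equation}
By the renewal theorem the inner sum is
$T_\gamma^{-1}(1+\mathcal O(e^{-cT_\gamma/\eps}))$. The quotient of
$d(\lambda)$ by \eqref{e:intro} is therefore holomorphic for
$\Im\lambda>C-c/\eps$, and $\eps$ is arbitrary.

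\medskip\noindent\textbf{Remarks}.
(i) The proof in \cite{DZ} continues the resolvent of the generator on
anisotropic Sobolev spaces, bounds its wave front set by propagation of
singularities and radial estimates, takes a flat trace, and checks that the
residues are integers. None of these steps occurs here. We use no
pseudodifferential operators and no Fredholm theory, and the exponential
bound on the number of closed orbits comes out of the proof. All that
remains of the anisotropic spaces is a diagonal conjugation of a finite
matrix in Lemma~\ref{l:det}.

\noindent(ii) Another route, that of \cite{Rugh,Fr}, has been taken for
smooth and Gevrey flows by J\'ez\'equel--Zung \cite{JZ} and J\'ez\'equel
\cite{J2}. It passes to hyperbolic maps through a Markov partition, corrects
the orbit count, and uses anisotropic spaces for those maps. Here the passage
from discrete to continuous time is the scalar Lemma~\ref{l:renewal}.

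\noindent(iii) The methods of \cite{GLP,DZ} give more than the theorem. In
particular they identify the zeros of $d$ with Pollicott--Ruelle resonances,
which we do not do.

\smallsection{Relation to earlier work}
The closest precedent is the work of Baladi--Tsujii \cite{BT} on hyperbolic
diffeomorphisms. The idea of splitting a transfer operator in frequency and
factoring a triangular, traceless part out of the determinant is taken from
there, and Lemma~\ref{l:det} is a finite dimensional form of it.
Faure--Tsujii \cite[Appendix B]{FT} use such a splitting for contact flows.
Traces of time averaged propagators appear in \cite{DZ,J1}. Determinants of
the type \eqref{e:intro} were introduced, for Anosov actions, by Guedes
Bonthonneau--Guillarmou--Weich \cite{GGW}, who continue them microlocally. Our
ordering of frequencies comes from a Lyapunov function in the manner of
Lewowicz \cite{Le} and plays the role of the escape function of
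Faure--Sj\"ostrand \cite{FS}. What appears to be new is the replacement of
function spaces by a normal family of finite determinants, and the use of the
renewal theorem to recover $d$ from \eqref{e:intro}.

\smallsection{Organization of the paper}
Section~\ref{s:prelim} factors $\zeta_{\rm R}$ into determinants and states
three classical lemmas, whose proofs are given in full in the appendices.
Section~\ref{s:matrix} studies the matrix $M(\lambda)$, and \S\ref{s:proof}
concludes.

\smallsection{Notation}
The letter $C$ stands for positive constants which may change from line to
line. Norms of matrices are operator norms on $\ell^2$, and $\psi^{*m}$ is the
$m$-fold convolution power of $\psi$.

\section{Preliminaries}\label{s:prelim}

\subsection{Dynamical systems}\label{s:dyn}
We may assume that $X$ is connected. Let $n=\dim X$, fix a Riemannian metric,
and let $V$ be the generator of the flow. The Anosov property means that $V$
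vanishes nowhere and that there is a continuous invariant splitting
$TX=\RR V\oplus E_s\oplus E_u$ with
\begin{equation}\label{e:anosov}
\|d\varphi_t|_{E_s}\|+\|d\varphi_{-t}|_{E_u}\|\leq Ce^{-\theta t},
\qquad t\geq0,
\end{equation}
for some $\theta>0$.

A closed orbit $\gamma$ is a primitive closed orbit, of period
$T_\gamma^\sharp$, together with a positive integer multiple $T_\gamma$ of
that period. Since $X$ is covered by finitely many flow boxes, all periods
are at least some $t_0>0$. Choose a point $x_\gamma$ on $\gamma$ and put
$\Pg=d\varphi_{T_\gamma}(x_\gamma)|_{E_s\oplus E_u}$. By \eqref{e:anosov} the
eigenvalues of $\Pg|_{E_s}$ and $\Pg^{-1}|_{E_u}$ have modulus at most
$e^{-\theta t_0}$. As also $\|d\varphi_t\|\leq Ce^{C|t|}$, we get
\begin{equation}\label{e:detP}
C^{-1}\leq|\det(I-\Pg)|\leq Ce^{CT_\gamma}.
\end{equation}

The next lemma, proved in Appendix~\ref{a:lyap}, provides a function which
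increases along the flow on covectors annihilating $V$.

\begin{lemm}\label{l:lyap}
There is a continuous function $q:T^*X\to\RR$, positively homogeneous of
degree $1$, with the following property. For each $\eps>0$ there is $c_0>0$
such that
\begin{equation}\label{e:lyap}
\max\big\{q(\eta)-q(\xi),\ |\eta(V)|+|d\varphi_t(x)^T\eta-\xi|\big\}
\geq3c_0(|\xi|+|\eta|)
\end{equation}
for all $t\in[\eps,2\eps]$, $x\in X$, $\xi\in T_x^*X$ and
$\eta\in T^*_{\varphi_t(x)}X$.
\end{lemm}

\subsection{Trace identities}\label{s:traces}
Let $\mathcal E$ be a smooth complex vector bundle over $X$. By a
\emph{cocycle} on $\mathcal E$ we mean linear maps
$G_t(x):\mathcal E_{\varphi_t(x)}\to\mathcal E_x$, smooth in
$(t,x)\in\RR\times X$, with $G_0=I$ and
$G_{t+s}(x)=G_t(x)G_s(\varphi_t(x))$. The trace of
$G_\gamma:=G_{T_\gamma}(x_\gamma)$ does not depend on the choice of
$x_\gamma$. Put
\begin{equation}\label{e:d}
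w_\gamma=\frac{T_\gamma^\sharp\tr G_\gamma}{|\det(I-\Pg)|},\qquad
d_G(\lambda)=\exp\Big(-\sum_\gamma\frac{w_\gamma}{T_\gamma}
e^{i\lambda T_\gamma}\Big).
\end{equation}
The cocycle identity and \eqref{e:detP} give $|w_\gamma|\leq Ce^{CT_\gamma}$.

We factor $\zeta_{\rm R}$ by the exterior algebra argument of \cite{Ru}. Let
$\mathfrak o$ be the orientation line bundle of $E_u$. Its transition
functions are the signs of the determinants relating continuous local frames
of $E_u$. They are locally constant, so $\mathfrak o$ is smooth. For the same
reason $\sgn\det(d\varphi_t|_{E_u})$, computed in these frames, is a smooth
cocycle on $\mathfrak o$. (If $E_u$ is orientable, $\mathfrak o$ can be
omitted.) Let $V^\perp\subset T^*X$ be the annihilator of $V$, a smooth
bundle dual to $E_s\oplus E_u$. For $0\leq p\leq n-1$ let $G^p$ be the cocycle
on $\CC\otimes\mathfrak o\otimes\wedge^pV^\perp$ given by this sign times
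$\wedge^pd\varphi_t(x)^T$. Then
\[
\sum_{p=0}^{n-1}(-1)^p\tr G^p_\gamma
=\sgn\det(\Pg|_{E_u})\,\det(I-\Pg)=(-1)^{\dim E_u}|\det(I-\Pg)|,
\]
because $\det(I-\Pg|_{E_s})$ and $\det(I-\Pg^{-1}|_{E_u})$ are positive.
Hence, wherever the series converge absolutely,
\begin{equation}\label{e:factor}
\zeta_{\rm R}(\lambda)
=\exp\Big(-\sum_\gamma\frac{T_\gamma^\sharp}{T_\gamma}
e^{i\lambda T_\gamma}\Big)
=\prod_{p=0}^{n-1}d_{G^p}(\lambda)^{(-1)^{p+\dim E_u}}.
\end{equation}

The weights $w_\gamma$ arise from the change of variables behind Guillemin's
trace formula \cite{Gu}; see Appendix~\ref{a:trace}. Fix
$\omega\in C_c^\infty((-1,1)^n)$ with integral $1$ and put
$\omega_\nu(y)=\nu^{-n}\omega(y/\nu)$.

\begin{lemm}\label{l:trace}
For each $T$ there are only finitely many $\gamma$ with $T_\gamma\leq T$.
Moreover, let $Y\subset X$ be a chart, identified with an open subset of
$\RR^n$, and let $b$ be smooth and compactly supported in
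$\{(t,x): t>0,\ x\in Y,\ \varphi_t(x)\in Y\}$. Then, with $b$ extended by zero,
\[
\lim_{\nu\to0+}\iint b(t,x)\,\omega_\nu(\varphi_t(x)-x)\,dx\,dt
=\sum_\gamma\frac1{|\det(I-\Pg)|}
\int_0^{T_\gamma^\sharp}b(T_\gamma,\varphi_s(x_\gamma))\,ds.
\]
\end{lemm}

\subsection{The renewal theorem}
Fix $\chi\in C_c^\infty((1,2))$ with $\chi\geq0$ and $\int\chi=1$, and define
\[
u(t)=t\sum_{m\geq1}\frac{\chi^{*m}(t)}m .
\]
The sum is locally finite, since $\supp\chi^{*m}\subset(m,2m)$. For
$\chi_\eps(t)=\eps^{-1}\chi(t/\eps)$ we have
\begin{equation}\label{e:scale}
\sum_{m\geq1}\frac{\chi_\eps^{*m}(t)}m=\frac{u(t/\eps)}t,\qquad t>0 .
\end{equation}
We need an easy case of the renewal theorem with exponential remainder
(compare \cite{St}), proved in Appendix~\ref{a:renewal}.

\begin{lemm}\label{l:renewal}
There is $c_1>0$ such that $|u(t)-1|\leq Ce^{-c_1t}$ for all $t>0$.
\end{lemm}

\section{Properties of the averaged propagator}\label{s:matrix}

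In this section we fix $\eps>0$ and a cocycle $G$ on a bundle $\mathcal E$ of
rank $r$. Constants may depend on both. The operators
$U_tf(x)=G_t(x)f(\varphi_t(x))$ form a strongly continuous group on
$L^2(X;\mathcal E)$.

\subsection{Fourier matrices}
Take $q$ and $c_0$ from Lemma~\ref{l:lyap}. Cover $X$ by finitely many charts
$\kappa_j:X_j\to(-1,1)^n$, each with a base point $x_j$ and a frame
$\mathbf e_{j1},\dots,\mathbf e_{jr}$ of $\mathcal E$, such that the covectors
$\xi_j(x,k):=k\cdot d\kappa_j(x)$ satisfy
\begin{equation}\label{e:charts}
C^{-1}|k|\leq|\xi_j(x,k)|\leq C|k|,\qquad
|q(\xi_j(x,k))-q(\xi_j(x_j,k))|\leq c_0|\xi_j(x,k)|
\end{equation}
for all $x\in X_j$ and $k\in\RR^n$. By continuity and homogeneity, any chart
has these properties once it is restricted to a small neighbourhood of its
base point. Choose real $\rho_j\in C_c^\infty(X_j)$ with $\sum\rho_j^2=1$.

Let $\mathcal A$ be the set of triples $\alpha=(j,a,k)$ with $1\leq a\leq r$
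and $k\in\ZZ^n$. For a section $f$, written as $\sum_af_{ja}\mathbf e_{ja}$ on
$X_j$, and for $v\in\ell^2(\mathcal A)$, put
\[
(Af)_\alpha=(2\pi)^{-n}\int\rho_jf_{ja}e^{-ik\cdot\kappa_j}\,d\kappa_j,\qquad
Bv=\sum_\alpha v_\alpha\,\rho_je^{ik\cdot\kappa_j}\mathbf e_{ja},
\]
where the integral is taken with Lebesgue measure in the chart. By Parseval's
identity $A:L^2\to\ell^2$ and $B:\ell^2\to L^2$ are bounded, and by Fourier
inversion $BA=\sum\rho_j^2=I$. Thus the bounded operators
\[
M[\psi]=A\Big(\int\psi(t)U_t\,dt\Big)B,\qquad\psi\in C_c^\infty((0,\infty)),
\]
satisfy $M[\psi_1]M[\psi_2]=M[\psi_1*\psi_2]$. For $\alpha=(j,a,k)$ and
$\beta=(j',a',k')$ their entries are
\begin{equation}\label{e:entry}
\begin{gathered}
M[\psi]_{\alpha\beta}=(2\pi)^{-n}\iint e^{i\Psi(t,x)}\psi(t)\rho_j(x)
\rho_{j'}(\varphi_t(x))\,g_{ja,j'a'}(t,x)\,d\kappa_j(x)\,dt,\\
\Psi(t,x)=k'\cdot\kappa_{j'}(\varphi_t(x))-k\cdot\kappa_j(x),
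\end{gathered}
\end{equation}
where $g_{ja,j'a'}(t,x)$ are the entries of $G_t(x)$ in the chosen frames. We
define
\[
M(\lambda)=M[e^{i\lambda t}\chi_\eps(t)],\qquad\lambda\in\CC .
\]
The entries of $M(\lambda)$ are entire and its norm is locally bounded. For
any matrix $S$ indexed by $\mathcal A$, let $S_L$ be the finite section
obtained by keeping the entries with $|k|,|k'|\leq L$ and replacing the others
by $0$.

\subsection{Triangularity, traces and determinants}
The first proposition says that, for a suitable height function $h$, the
matrix $M(\lambda)$ is concentrated on the entries with $h(\alpha)<h(\beta)$.

\begin{prop}\label{p:triangular}
There is a function $h:\mathcal A\to\ZZ$ such that for every $R\geq1$ the sum
\[
\sum_{h(\alpha)\geq h(\beta)}R^{h(\alpha)-h(\beta)}|M(\lambda)_{\alpha\beta}|
\]
is bounded for $\lambda$ in compact subsets of $\CC$.
\end{prop}

\begin{prop}\label{p:traces}
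For all $m\geq1$ and $\lambda\in\CC$,
\[
\lim_{L\to\infty}\tr\big(M_L(\lambda)^m\big)=t_m(\lambda):=
\sum_\gamma w_\gamma\,\chi_\eps^{*m}(T_\gamma)e^{i\lambda T_\gamma}.
\]
\end{prop}

\begin{prop}\label{p:entire}
There is an entire function $D_\eps$ on $\CC^2$ such that, for each
$\lambda\in\CC$ and all sufficiently small $z$, the series below converges and
\begin{equation}\label{e:D}
D_\eps(z,\lambda)=\exp\Big(-\sum_{m\geq1}\frac{z^m}m\,t_m(\lambda)\Big).
\end{equation}
\end{prop}

\subsection{An inequality for finite matrices}
The following bound does not involve the size of the matrix.

\begin{lemm}\label{l:det}
Let $M$ be a square matrix indexed by a finite set, let $h$ be an integer
valued function on that set, and let $R>1+2\|M\|$. Then
\[
|\det(I-M)|\leq\exp\Big(2\sum_{h(\alpha)\geq h(\beta)}
R^{h(\alpha)-h(\beta)}|M_{\alpha\beta}|\Big).
\]
\end{lemm}

\begin{proof}
Let $M^{(p)}$ consist of the entries of $M$ with $h(\beta)-h(\alpha)=p$. It is
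a sum of blocks of $M$ with mutually orthogonal domains and mutually
orthogonal ranges, so $\|M^{(p)}\|\leq\|M\|$. Conjugation by the diagonal
matrix $R^h$ gives
\[
R^hMR^{-h}=N+K,\qquad N=\sum_{p\geq1}R^{-p}M^{(p)},\qquad
K=\sum_{p\leq0}R^{-p}M^{(p)}.
\]
Here $\|N\|\leq\|M\|/(R-1)\leq1/2$, and $\det(I-N)=1$ since $N$ is strictly
triangular when the indices are ordered by $h$. Therefore
\[
\det(I-M)=\det\big(I-(I-N)^{-1}K\big).
\]
Column $\beta$ of the matrix on the right has length at most
$1+2\sum_\alpha|K_{\alpha\beta}|$. By Hadamard's inequality the modulus of the
determinant is at most the product of these lengths, hence at most
$\exp(2\sum_{\alpha,\beta}|K_{\alpha\beta}|)$.
\end{proof}

\subsection{Proofs of Propositions \ref{p:triangular}--\ref{p:entire}}

\begin{proof}[Proof of Proposition \ref{p:triangular}]
For $\alpha=(j,a,k)$ put
\[
q_\alpha=q(\xi_j(x_j,k)),\qquad
h(\alpha)=\big\lfloor\delta^{-1}\arsinh q_\alpha\big\rfloor,
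\]
with $\delta>0$ to be chosen. Let $\beta=(j',a',k')$ and $\tau=|k|+|k'|$. As
$|q_\alpha|\leq C|k|$, we have $|h(\alpha)-h(\beta)|\leq C_\delta\log(2+\tau)$,
so $R^{h(\alpha)-h(\beta)}$ grows at most polynomially in $\tau$. Only
finitely many pairs $(\alpha,\beta)$ have $\tau<1$. It thus suffices to show
that for every $p$, locally uniformly in $\lambda$,
\begin{equation}\label{e:decay}
|M(\lambda)_{\alpha\beta}|\leq C_p\tau^{-p}\qquad
\text{if }h(\alpha)\geq h(\beta)\text{ and }\tau\geq1 .
\end{equation}

The integrand in \eqref{e:entry} is supported in the compact set
\[
Z=\{(t,x):\eps\leq t\leq2\eps,\ x\in\supp\rho_j,\
\varphi_t(x)\in\supp\rho_{j'}\}.
\]
For $(t,x)\in Z$ put $\xi=\xi_j(x,k)$ and $\eta=\xi_{j'}(\varphi_t(x),k')$.
Then $|\xi|+|\eta|\geq\tau/C$ and
\[
\partial_t\Psi=\eta(V),\qquad d_x\Psi=d\varphi_t(x)^T\eta-\xi .
\]
Under the conditions in \eqref{e:decay} we have
$\arsinh q_\beta-\arsinh q_\alpha<\delta$. Since $\sinh$ is increasing and
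$\sinh'\leq1+|\sinh|$, this gives
\[
q_\beta-q_\alpha\leq\delta(1+|q_\alpha|+|q_\beta|)
\leq C\delta(|\xi|+|\eta|),
\]
with $C$ independent of $\delta$. Fix $\delta$ so that $C\delta\leq c_0$. By
\eqref{e:charts},
\[
q(\eta)-q(\xi)\leq2c_0(|\xi|+|\eta|).
\]
The maximum in \eqref{e:lyap} must then be attained by its second entry, so
that
\[
|\partial_t\Psi|+|d_x\Psi|\geq3c_0(|\xi|+|\eta|)\geq\tau/C\qquad\text{on }Z.
\]
On the other hand $\Psi$ is linear in $(k,k')$, so each of its derivatives is
$\mathcal O(\tau)$ on $Z$. Hence, in the coordinates $(t,\kappa_j)$, the
coefficients of the operator $-i|\nabla\Psi|^{-2}\nabla\Psi\cdot\nabla$ are
$\mathcal O(\tau^{-1})$ on $Z$ with all their derivatives. This operator fixes
$e^{i\Psi}$, and the amplitude in \eqref{e:entry} does not depend on $k,k'$.
Integrating by parts $p$ times gives \eqref{e:decay}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:traces}]
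Write $M=M(\lambda)=N+K$, where $K$ consists of the entries with
$h(\alpha)\geq h(\beta)$. By Proposition~\ref{p:triangular},
$\sum|K_{\alpha\beta}|<\infty$. In particular $K$ and $N$ are bounded. Since
$N$ strictly lowers $h$, the diagonal of $N^m$ vanishes. Also
\[
M^m-N^m=\sum_{p=0}^{m-1}M^pKN^{m-1-p}.
\]
For bounded $S,S'$ the Cauchy--Schwarz inequality gives
$\sum_{\mu\in\mathcal A}|S_{\mu\alpha}S'_{\beta\mu}|\leq\|S\|\|S'\|$. So the
diagonal of $M^m$ is absolutely summable, and by Fubini's theorem
\[
\sum_\mu(M^m)_{\mu\mu}=\sum_{p=0}^{m-1}\sum_{\alpha,\beta}
K_{\alpha\beta}\,(N^{m-1-p}M^p)_{\beta\alpha}.
\]
The same identity holds for $M_L,N_L,K_L$. As $L\to\infty$ we have $M_L\to M$
and $N_L\to N$ strongly, with bounded norms. Dominated convergence now shows
that $\tr(M_L^m)\to\sum_\mu(M^m)_{\mu\mu}$.

To compute this sum, recall that $M^m=M[\psi]$ with
$\psi(t)=e^{i\lambda t}\chi_\eps^{*m}(t)$. For $0<\nu\leq1$ the Fourier series
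of $\omega_\nu$ is
\[
\omega_\nu(y)=(2\pi)^{-n}\sum_{k\in\ZZ^n}\widehat\omega(\nu k)e^{ik\cdot y},
\qquad y\in(-\pi,\pi)^n,
\]
and $\widehat\omega(\nu k)\to1$ boundedly as $\nu\to0$. We insert these
factors in the diagonal sum and use \eqref{e:entry}, noting that
$\kappa_j(\varphi_t(x))-\kappa_j(x)\in(-2,2)^n$:
\[
\sum_\mu M[\psi]_{\mu\mu}=\lim_{\nu\to0+}\sum_j\iint b_j(t,x)\,
\omega_\nu\big(\kappa_j(\varphi_t(x))-\kappa_j(x)\big)\,d\kappa_j(x)\,dt,
\]
where $b_j(t,x)=\psi(t)\rho_j(x)\rho_j(\varphi_t(x))\sum_ag_{ja,ja}(t,x)$. For
$x$ on $\gamma$ we have
$b_j(T_\gamma,x)=\psi(T_\gamma)\rho_j(x)^2\tr G_\gamma$. By
Lemma~\ref{l:trace} and $\sum\rho_j^2=1$, the limit equals
$\sum_\gamma w_\gamma\psi(T_\gamma)=t_m(\lambda)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:entire}]
The functions $\Delta_L(z,\lambda)=\det(I-zM_L(\lambda))$ are entire. Given a
compact subset of $\CC^2$, choose $R$ larger than the supremum of
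$1+2\|zM(\lambda)\|$ on it. Lemma~\ref{l:det} and
Proposition~\ref{p:triangular} bound $\Delta_L$ on that set uniformly in $L$.
By Montel's theorem a subsequence converges locally uniformly on $\CC^2$ to an
entire function $D_\eps$.

Fix $\lambda$. Since $\Delta_L(0,\lambda)=1$, along the subsequence
$\log\Delta_L(z,\lambda)\to\log D_\eps(z,\lambda)$ uniformly on a small disc
around $z=0$. The coefficient of $z^m$ in $\log\Delta_L$ is
$-\tr(M_L(\lambda)^m)/m$. By Proposition~\ref{p:traces}, the Taylor series of
$\log D_\eps$ on that disc is $-\sum_m z^mt_m(\lambda)/m$.
\end{proof}

\section{Proof of the main theorem}\label{s:proof}

We begin with convergence. Apply Proposition~\ref{p:entire} to the trivial
line bundle with $G=1$, $\eps=1$ and $\lambda=0$. In this case
$w_\gamma\geq C^{-1}e^{-CT_\gamma}$ by \eqref{e:detP}, and
$\chi^{*m}(T_\gamma)$ vanishes unless $m\leq T_\gamma$. So for small
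$z\in(0,1)$,
\[
\sum_\gamma w_\gamma z^{T_\gamma}\frac{u(T_\gamma)}{T_\gamma}
\leq\sum_{m\geq1}\frac{z^m}m\,t_m(0)<\infty .
\]
By Lemmas~\ref{l:trace} and~\ref{l:renewal}, $u(T_\gamma)\geq1/2$ for all but
finitely many $\gamma$. Hence $\sum_\gamma e^{-CT_\gamma}<\infty$ for some
$C$. The product defining $\zeta_{\rm R}$ and the series in \eqref{e:d} and
\eqref{e:factor} therefore converge absolutely for large $\Im\lambda$.

Now let $G$ be any cocycle, and fix $\sigma$ such that
\[
\sum_\gamma\frac{|w_\gamma|}{T_\gamma}e^{-\sigma T_\gamma}<\infty .
\]
Let $\eps>0$ and $\Im\lambda>\sigma$. By \eqref{e:scale} and the boundedness
of $u$, the series in \eqref{e:D}, viewed as a double series in $m$ and
$\gamma$, converges absolutely and uniformly for $|z|\leq1$. So \eqref{e:D}
holds on the closed unit disc, and at $z=1$ it reads
\[
D_\eps(1,\lambda)=\exp\Big(-\sum_\gamma\frac{w_\gamma}{T_\gamma}\,
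u(T_\gamma/\eps)\,e^{i\lambda T_\gamma}\Big).
\]
Comparing with \eqref{e:d} we obtain
\begin{equation}\label{e:final}
d_G(\lambda)=D_\eps(1,\lambda)\,
\exp\Big(\sum_\gamma\frac{w_\gamma}{T_\gamma}
\big(u(T_\gamma/\eps)-1\big)e^{i\lambda T_\gamma}\Big).
\end{equation}
The first factor is entire. By Lemma~\ref{l:renewal}, the series in the second
converges absolutely and uniformly in the half-plane
$\Im\lambda>\sigma-c_1/\eps$, so $d_G$ extends holomorphically to that
half-plane. Neither $\sigma$ nor $c_1$ depends on $\eps$. Letting $\eps\to0$,
we see that $d_G$ extends to an entire function.

This function is not identically zero, being an exponential for
$\Im\lambda>\sigma$. Formula \eqref{e:factor} now gives the meromorphic
continuation of $\zeta_{\rm R}$ to $\CC$. \qed

\appendix

\section{Construction of the Lyapunov function}\label{a:lyap}

\begin{proof}[Proof of Lemma \ref{l:lyap}]
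Let $\Phi_t\xi=(d\varphi_t(x)^T)^{-1}\xi$, $\xi\in T_x^*X$, be the lift of the
flow to $T^*X$. It preserves $V^\perp$. If $\xi\in V^\perp$ and $v\in T_xX$
has stable and unstable components $v_s,v_u$, then for $T>0$ we get from
\eqref{e:anosov}
\[
|\xi(v)|=\big|(\Phi_T\xi)(d\varphi_Tv_s)+(\Phi_{-T}\xi)(d\varphi_{-T}v_u)\big|
\leq Ce^{-\theta T}\big(|\Phi_T\xi|+|\Phi_{-T}\xi|\big)|v|.
\]
We can thus fix $T$ such that $|\Phi_T\xi|+|\Phi_{-T}\xi|\geq3|\xi|$ on
$V^\perp$. Define, on all of $T^*X$,
\[
q(\xi)=\int_0^T\big(|\Phi_s\xi|-|\Phi_{-s}\xi|\big)\,ds .
\]
For nonzero $\xi\in V^\perp$,
\begin{equation}\label{e:increase}
\partial_t\,q(\Phi_t\xi)=|\Phi_{t+T}\xi|+|\Phi_{t-T}\xi|-2|\Phi_t\xi|>0 .
\end{equation}

By homogeneity and compactness it is enough to show that the left side of
\eqref{e:lyap} is positive when $|\xi|+|\eta|=1$. If its second entry
vanishes, then $\eta=\Phi_t\xi$ with $0\neq\xi\in V^\perp$, and the first
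entry is positive by \eqref{e:increase}.
\end{proof}

\section{The local trace formula}\label{a:trace}

The computation is the usual one; compare \cite[Appendix B]{DZ}.

\begin{proof}[Proof of Lemma \ref{l:trace}]
Suppose that $\varphi_{t_1}(y)=y$ with $t_1>0$, and work in a chart around
$y$. Choose a smooth function $s$ near $y$ with $Vs=1$ and $s(y)=0$, and put
\[
\Theta(t,x)=\big(s(x),\ \varphi_t(x)-x\big)\in\RR\times\RR^n .
\]
At a point $(T_\gamma,x)$ with $x$ on a closed orbit $\gamma$, the
differential of $\Theta$ is
\[
(\tau,v)\longmapsto
\big(ds(v),\ \tau V(x)+(d\varphi_{T_\gamma}(x)-I)v\big).
\]
This map exchanges $(1,0)$ and $(0,V(x))$. On the quotient by their span it
induces a map conjugate to $\Pg-I$. Hence
$|\det d\Theta|=|\det(I-\Pg)|\neq0$ at such points.

It follows that $\Theta$ is a diffeomorphism from a neighbourhood $W$ of
$(t_1,y)$ onto a small cube centred at $0$, with
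$\Theta^{-1}(s,0)=(t_1,\varphi_s(y))$. All solutions of $\varphi_t(x)=x$ in
$W$ thus belong to one closed orbit. The set of solutions with
$t_0\leq t\leq T$ is compact, and the finiteness statement follows.

If $b$ is supported in $W$, the formula follows by taking $\Theta$ as the
variable of integration. If $\varphi_t(x)\neq x$ on $\supp b$, both sides
vanish. A partition of unity reduces the general case to these two.
\end{proof}

\section{Proof of the renewal estimate}\label{a:renewal}

\begin{proof}[Proof of Lemma \ref{l:renewal}]
The entire function $f(s)=\int e^{-st}\chi(t)\,dt$ satisfies $f(0)=1$,
$f'(0)<0$, and $|f(s)|<1$ for $\Re s\geq0$, $s\neq0$. In the strip
$|\Re s|\leq1$ both $f$ and $f'$ decay faster than any power of $|s|$. So
$1-f$ has finitely many zeros in the strip, and for some $c_1\in(0,1)$ the
only one with $\Re s\geq-c_1$ is the simple zero at $0$. For $\Re s=1$,
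\[
\int_0^\infty e^{-st}u(t)\,dt=-\sum_{m\geq1}\frac{(f^m)'(s)}m
=\frac{-f'(s)}{1-f(s)}=:F(s).
\]
Termwise integration is justified by the case $s=1$, in which all terms are
nonnegative. Being the logarithmic derivative of $1-f$, the function $F$ has a
simple pole of residue $1$ at $0$. Fourier inversion and a shift of the
contour give
\[
u(t)=\frac1{2\pi i}\int_{\Re s=1}e^{st}F(s)\,ds
=1+\frac1{2\pi i}\int_{\Re s=-c_1}e^{st}F(s)\,ds
=1+\mathcal O(e^{-c_1t}).\qedhere
\]
\end{proof}

\end{document}
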